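\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\Tra}{\operatorname{Tr}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{t1}{Theorem 1}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The Lieb-Thirring Inequality for Jacobi Matrices]
{A Short Proof of the Lieb-Thirring \\ Inequality for Jacobi Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Jacobi matrix with diagonal entries $b_n$ and off-diagonal entries
$a_n>0$, we give a short proof that the eigenvalues obey
\[
\sum_{\abs{E}>2}(E^2-4)^{1/2}\leq\sum_n\abs{b_n}+4\sum_n(a_n-1)_+ .
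\]
This is the Hundertmark-Simon inequality, in the stronger form due to Laptev,
Loss, and Schimmer. The proof takes place in finite dimensions. It consists of
completing a square and taking the trace of an entrywise product.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $\{a_n\}_{n\geq1}$ and $\{b_n\}_{n\geq1}$ be bounded real sequences with
$a_n>0$, and put $a_0=0$. The associated Jacobi matrix $J=J(a,b)$ acts on
$\ell^2(\bbZ_+)$, $\bbZ_+=\{1,2,\dots\}$, by
\begin{equation}\label{1.1}
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}.
\end{equation}
We write $E_j^+$ for its eigenvalues above $2$ and $E_j^-$ for those below
$-2$. Either list may be empty or infinite. With $x_+=\max(x,0)$, the result
to be proved is

\begin{t1}
\begin{equation}\label{1.2}
\sum_j[(E_j^+)^2-4]^{1/2}+\sum_j[(E_j^-)^2-4]^{1/2}
\leq\sum_n\abs{b_n}+4\sum_n(a_n-1)_+ .
\end{equation}
\end{t1}

Since $(a_n-1)_+\leq\abs{a_n-1}$, this contains the main theorem of
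Hundertmark and Simon \cite[Theorem~1]{HS}, which has $\abs{a_n-1}$ on the
right. They conjectured \eqref{1.2}, and Laptev, Loss, and Schimmer \cite{LLS}
proved it. Neither constant can be lowered. The bound of \cite{HS} is an
ingredient in the proof of Nevai's conjecture by Killip and Simon \cite{KS}.

The continuum counterpart of \eqref{1.2} is the endpoint case, with exponent
$\frac12$, of the one-dimensional Lieb-Thirring inequalities \cite{LT}. Weidl
\cite{We} established that case, and Hundertmark, Lieb, and Thomas \cite{HLT}
obtained its sharp constant. They normalized the Birman-Schwinger operator
\cite{Bir,Sch} to have constant trace and showed that the sum of its $n$
largest eigenvalues is monotone in the energy. Hundertmark, Laptev, and Weidl
\cite{HLW} gave a second proof of this monotonicity; see \cite{Schi} for a
survey. The sharp continuum bounds for exponents strictly between $\frac12$
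and $\frac32$ were found recently by other methods \cite{RS,OAI}.

The shortest earlier route to Theorem~1 that we know combines \cite{HS} with
\cite{HLW} and is written out in \cite{LLS}. It has the following stages.
\begin{enumerate}
\item[(a)] One passes to finitely supported perturbations on the whole line.
\item[(b)] An operator comparison reduces matters to $a_n\equiv1$. To reach
$(a_n-1)_+$, one also writes the off-diagonal part as a convex combination of
conjugates of the free matrix and uses the operator convexity of the inverse.
\item[(c)] One computes the free resolvent and applies the Birman-Schwinger
principle.
\item[(d)] The Fourier transform, the semigroup property of the Poisson
kernel, and Ky Fan's inequality give the monotonicity of the eigenvalue sums.
\end{enumerate}

The proof below needs no free operator to compare with. We attach to each
$a_n$ its own decay rate $\rho_n$, defined by
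\begin{equation}\label{1.3}
a_n(\rho_n^{-1}-\rho_n)=(E^2-4)^{1/2}.
\end{equation}
One completion of the square then does the work of both (b) and (c), for
$a_n<1$ and $a_n>1$ alike. In place of (d), we follow a single number, the
trace of the positive part of a matrix, whose monotonicity is the one-line
estimate \eqref{2.8}. All of this concerns finite matrices, so (a) becomes a
truncation. Apart from basic linear algebra, the only result used without
proof is the min-max principle for finite matrices.

Several ideas here are borrowed. The plan of using a Birman-Schwinger matrix
of constant trace and stepping from one eigenvalue to the next is that of
\cite{HLT}, and Proposition~\ref{P2.3} is a form of their monotonicity lemma.
The matrices $C(\rho)$ below occur, as an interpolating device, in the proof
of \cite[Proposition~2.7]{HS}. That their inverses are tridiagonal is
classical \cite{GK}; the inverse is the weighted Bethe Hessian of a path
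(see \cite{Saa}). Lemma~\ref{L2.1}(ii) is a case of Schur's product theorem
\cite{Schur}, and the effect of such products on eigenvalues was studied by
Bapat and Sunder \cite{BS}. Our contribution is the choice \eqref{1.3} and the
short argument that it makes possible.

Section~\ref{S2} proves the bound for finite matrices, and Section~\ref{S3}
removes the truncation. Section~\ref{S4}, which is not needed for the proof,
has examples and a variant of \eqref{1.2} for oscillating $a_n$.

\section{Bounds for Finite Matrices}\label{S2}

Throughout this section, $J$ is the $M\times M$ matrix acting on $\bbR^M$ by
\eqref{1.1}, with $a_1,\dots,a_{M-1}>0$ and $a_0=a_M=0$. Let $V\geq0$ be the
diagonal matrix with entries
\begin{equation}\label{2.1}
v_n=(b_n)_++(a_{n-1}-1)_++(a_n-1)_+ .
\end{equation}
For a symmetric matrix $X$, we denote its positive part by $X_+$, so that
$X_+\geq0$ and $X_+\geq X$. The entrywise product of $X$ and $Y$ is
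$X\circ Y$.

We start with a family of Gram matrices. Given
$\rho=(\rho_1,\dots,\rho_{M-1})$ with $0<\rho_n\leq1$, define
\begin{equation}\label{2.2}
g_1=\delta_1,\qquad g_{n+1}=\rho_ng_n+(1-\rho_n^2)^{1/2}\,\delta_{n+1},
\end{equation}
where $\{\delta_n\}$ is the standard basis of $\bbR^M$. Let $G(\rho)$ be the
matrix with rows $g_1,\dots,g_M$, and let $C(\rho)=G(\rho)G(\rho)^T$. The
matrix $G(\rho)$ is lower triangular, and it is invertible if all $\rho_n<1$.

\begin{lemma}\label{L2.1}
{\rm(i)} $C(\rho)_{nn}=1$, and $C(\rho)_{nm}=\rho_n\cdots\rho_{m-1}$ for
$n<m$.

{\rm(ii)} If $Y\geq0$, then $C(\rho)\circ Y\geq0$.
\end{lemma}

\begin{proof}
(i) The vector $\delta_{m+1}$ is orthogonal to $g_1,\dots,g_m$. By induction,
all $g_m$ are unit vectors, and
$\langle g_n,g_{m+1}\rangle=\rho_m\langle g_n,g_m\rangle$ for $n\leq m$.

(ii) $C(\rho)\circ Y=\sum_kD_kYD_k$, where $D_k$ is the diagonal matrix whose
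diagonal is the $k$th column of $G(\rho)$.
\end{proof}

For $t\geq0$, let $\rho_n(t)\in(0,1]$ be the solution of
\begin{equation}\label{2.3}
a_n(\rho_n^{-1}-\rho_n)=t,\qquad 1\leq n<M.
\end{equation}
It equals $1$ at $t=0$ and is strictly decreasing in $t$. Set
\begin{equation}\label{2.4}
X_t=V^{1/2}\,C(\rho(t))\,V^{1/2}-t,
\end{equation}
and let $N(t)$ be the number of nonnegative eigenvalues of $X_t$. Here and
below, eigenvalues are counted with multiplicity.

\begin{proposition}\label{P2.2}
Let $E>2$ and $t=(E^2-4)^{1/2}$. If $J$ has at least $j$ eigenvalues in
$[E,\infty)$, then $N(t)\geq j$.
\end{proposition}

\begin{proof}
Write $\rho=\rho(t)$, $G=G(\rho)$, and $h_n=(\frac14t^2+a_n^2)^{1/2}$ for
$0\leq n\leq M$. Thus $h_0=h_M=t/2$. Comparing the lengths of the plane
vectors $(t/2,a_n)$ and $(t/2,1)$ gives $h_n\leq E/2+(a_n-1)_+$, so
\begin{equation}\label{2.5}
b_n+h_{n-1}+h_n\leq E+v_n .
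\end{equation}
For $1\leq n<M$, the positive numbers $a_n/\rho_n$ and $a_n\rho_n$ have
difference $t$ and product $a_n^2$, so they equal $h_n+t/2$ and $h_n-t/2$.
Also, $t/(1-\rho_n^2)=a_n/\rho_n$.

Let $u=Gw$. By \eqref{2.2}, $u_1=w_1$ and
$u_{n+1}-\rho_nu_n=(1-\rho_n^2)^{1/2}w_{n+1}$. Hence
\begin{align}
t\|w\|^2
&=tu_1^2+\sum_{n=1}^{M-1}\frac{a_n}{\rho_n}\,(u_{n+1}-\rho_nu_n)^2\notag\\
&=tu_1^2+\sum_{n=1}^{M-1}\bigl[(h_n+\tfrac t2)u_{n+1}^2
   +(h_n-\tfrac t2)u_n^2-2a_nu_nu_{n+1}\bigr]\notag\\
&=\sum_{n=1}^M(b_n+h_{n-1}+h_n)u_n^2-\langle u,Ju\rangle\notag\\
&\leq\langle u,Vu\rangle-\langle u,(J-E)u\rangle.\label{2.6}
\end{align}
By hypothesis, $\langle u,(J-E)u\rangle\geq0$ on a subspace of dimension $j$.
As $G$ is invertible, $\langle w,G^TVGw\rangle\geq t\|w\|^2$ on a subspace of
dimension $j$, so $G^TVG$ has at least $j$ eigenvalues in $[t,\infty)$.
Finally, with the square matrix $A=V^{1/2}G$, the matrices $G^TVG=A^TA$ and
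$X_t+t=AA^T$ have the same eigenvalues.
\end{proof}

\begin{proposition}\label{P2.3}
Let $F(t)=\Tra\,(X_t)_+$. For $0\leq s\leq t$,
\begin{equation}\label{2.7}
F(t)+(t-s)N(t)\leq F(s).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Theta=C(\theta)$, where $\theta_n=\rho_n(t)/\rho_n(s)\in(0,1]$. By
Lemma~\ref{L2.1}(i), $\Theta\circ C(\rho(s))=C(\rho(t))$, and $\Theta$ has
ones on its diagonal. Therefore $\Theta\circ X_s=X_t+(t-s)$. Let $P$ be the
spectral projection of $X_t$ for $[0,\infty)$. Then the left side of
\eqref{2.7} is
\begin{equation}\label{2.8}
\Tra\bigl[P(\Theta\circ X_s)\bigr]
\leq\Tra\bigl[P(\Theta\circ(X_s)_+)\bigr]
\leq\Tra\bigl[\Theta\circ(X_s)_+\bigr]=F(s).
\end{equation}
The two inequalities hold because $0\leq P\leq1$ and, by
Lemma~\ref{L2.1}(ii), the matrices $\Theta\circ((X_s)_+-X_s)$ and
$\Theta\circ(X_s)_+$ are nonnegative. The equality holds because
$\Theta_{nn}=1$.
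\end{proof}

\begin{theorem}\label{T2.4}
If $\lambda_1\geq\dots\geq\lambda_k>2$ are the eigenvalues of $J$ above $2$,
then
\begin{equation}\label{2.9}
\sum_{j=1}^k(\lambda_j^2-4)^{1/2}\leq\Tra V
=\sum_{n=1}^M(b_n)_++2\sum_{n=1}^{M-1}(a_n-1)_+ .
\end{equation}
\end{theorem}

\begin{proof}
Put $t_j=(\lambda_j^2-4)^{1/2}$ for $j\leq k$, and $t_{k+1}=0$.
Proposition~\ref{P2.2} gives $N(t_j)\geq j$, so by Proposition~\ref{P2.3},
\[
\sum_{j=1}^kt_j=\sum_{j=1}^kj\,(t_j-t_{j+1})
\leq\sum_{j=1}^k\bigl[F(t_{j+1})-F(t_j)\bigr]\leq F(0).
\]
Since $X_0$ is nonnegative and has diagonal entries $v_n$, we have
$F(0)=\Tra V$.
\end{proof}

\section{Bounds for Infinite Matrices}\label{S3}

\begin{proof}[Proof of Theorem~1]
Take finitely many eigenvalues $E_1\geq\dots\geq E_k>2$ of $J$, with real
orthonormal eigenvectors $\psi_1,\dots,\psi_k$. Let $Q_M$ be the projection
onto the first $M$ coordinates, and let $J_M$ be the upper left $M\times M$
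block of $J$, with eigenvalues $\lambda_1(J_M)\geq\lambda_2(J_M)\geq\cdots$.

On the unit sphere of the span of $\psi_1,\dots,\psi_j$, we have
$\langle u,Ju\rangle\geq E_j$, and $Q_Mu\to u$ uniformly as $M\to\infty$. So
for large $M$, the image of this span under $Q_M$ has dimension $j$. Since $J$
is bounded, the min-max principle gives
$\liminf_M\lambda_j(J_M)\geq E_j$. Applying Theorem~\ref{T2.4} to $J_M$ and
letting $M\to\infty$, we bound $\sum_{j\leq k}(E_j^2-4)^{1/2}$ by the right
side of
\begin{equation}\label{3.1}
\sum_j[(E_j^+)^2-4]^{1/2}\leq\sum_n(b_n)_++2\sum_n(a_n-1)_+ .
\end{equation}
The finite set of eigenvalues was arbitrary, so \eqref{3.1} holds.

Multiplication by $(-1)^n$ conjugates $J(a,b)$ to $-J(a,-b)$. Thus \eqref{3.1}
also holds with $E_j^-$ in place of $E_j^+$ and $-b_n$ in place of $b_n$. The
sum of the two bounds is \eqref{1.2}.
\end{proof}

{\it Remark.} Truncating to $\abs{n}\leq M$ instead proves \eqref{1.2} for
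Jacobi matrices on $\ell^2(\bbZ)$.

\section{Examples}\label{S4}

\begin{example}\label{E4.1}
We recall from \cite[Section~4]{HS} why the constants are optimal. Work on
$\ell^2(\bbZ)$, and change one entry of the matrix with $a_n\equiv1$,
$b_n\equiv0$.

If $b_0=\mu^{-1}-\mu$ with $0<\mu<1$, then $u_n=\mu^{\abs n}$ is an
eigenvector with $E=\mu+\mu^{-1}$, and equality holds in \eqref{1.2}.

If instead $a_0=a>1$, then $u_n=a^{-\abs{n-1/2}}$ and $(-1)^nu_n$ are
eigenvectors with $E=\pm(a+a^{-1})$. They contribute $2(1+a^{-1})(a-1)$ to the
left side of \eqref{1.2}, which is asymptotic to the right side as
$a\downarrow1$.

Placing the altered entry far from the boundary gives the same conclusions on
$\ell^2(\bbZ_+)$.
\end{example}

\begin{example}\label{E4.2}
Before the final evaluation of $\Tra V$, the definition \eqref{2.1} was used
only through $v_n\geq0$ and \eqref{2.5}. Other choices of $v_n$ are therefore
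possible. Put
\[
d_n=\bigl[(2a_{n-1}^2+2a_n^2)^{1/2}-2\bigr]_+ .
\]
By the Schwarz and triangle inequalities,
\[
h_{n-1}+h_n\leq(t^2+2a_{n-1}^2+2a_n^2)^{1/2}\leq(t^2+4)^{1/2}+d_n ,
\]
so we may take $v_n=(b_n)_++d_n$. Truncation does not increase $d_n$, and the
same proof gives
\begin{equation}\label{4.1}
\sum_j[(E_j^+)^2-4]^{1/2}+\sum_j[(E_j^-)^2-4]^{1/2}
\leq\sum_n\abs{b_n}+2\sum_nd_n .
\end{equation}

This bound allows cancellation between neighboring $a_n$. For instance, let
$b_n=0$ and $a_n=1+(-1)^n\alpha n^{-\gamma}$, with $0<\alpha<1$ and
$\frac12<\gamma\leq1$. The right side of \eqref{1.2} is infinite, but
$d_n=O(n^{-2\gamma})$, so the right side of \eqref{4.1} is finite. Oscillatory
coefficients of this kind were treated by other means by Damanik, Hundertmark,
and Simon \cite{DHS}.
\end{example}

\end{document}
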